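\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LE}{\mathrm G}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\inter}{\mathrm{int}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\labelenumi}{\rm\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\title{Lattice points, cross-polytopes and successive minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henk, Sch\"urmann and Wills bounded the sum of the negated roots of the Ehrhart polynomial of a symmetric lattice polytope by half the sum of its successive minima. We show that their theorem is the linear term of an inequality between lattice points, volume and successive minima which holds for every centrally symmetric convex body and is an equality for all integral dilates of the cross-polytope. We also prove a lower bound with the same linear term. For arbitrary convex bodies we prove, in every dimension, the lower bound conjectured by Betke, Henk and Wills, previously known in the plane.
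\end{abstract}

\maketitle

\section{Introduction}

A convex body is a compact convex subset of $\R^n$ with interior points. It is centrally symmetric if it is a translate of a body $B=-B$; the centre need not be a lattice point. We write $\LE(S)=\#(S\cap\Z^n)$. The successive minima of a convex body $K$ are
\[
 \lambda_i=\lambda_i(K)=\min\{\lambda>0:\dim(\tfrac{\lambda}{2}(K-K)\cap\Z^n)\ge i\},\qquad 1\le i\le n,
\]
and Minkowski's second theorem gives $\vol(K)\le\prod_i 2/\lambda_i$ (see \cite{GL}).

For a lattice $n$-polytope $P$ let $\LE(s,P)=\sum_i\LE_i(P)s^i$ be the Ehrhart polynomial and let $-\gamma_1(P),\dots,-\gamma_n(P)$ be its roots. The main theorem of Henk, Sch\"urmann and Wills \cite{HSW} says that for $P=-P$
\begin{equation}\label{eq:hsw}
 \sum_{i=1}^n\gamma_i(P)=\frac{\LE_{n-1}(P)}{\vol(P)}\le\frac12\sum_{i=1}^n\lambda_i(P).
\end{equation}
Equality holds for the cube and for the cross-polytope $C_n^*=\conv\{\pm e_1,\dots,\pm e_n\}$. Henk, Henze and Hern\'andez Cifre \cite{HHH} showed that without symmetry the best factor in place of $1/2$ is $(n+1)/4$.

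These results are asymptotic: they bound the coefficient of $1/r$ in $\LE(rP)/\vol(rP)$. Inequalities for each individual body were proposed by Betke, Henk and Wills (see \cite[Conjecture 2.2]{BHW} and \cite[Conjecture 2]{FL}), namely
\begin{align}
 \LE(K)&\le\vol(K)\prod_{i=1}^n\Big(1+\frac{i\lambda_i}{2}\Big),\label{eq:c1}\\
 \LE(\inter K)&\ge\vol(K)\prod_{i=1}^n\Big(1-\frac{i\lambda_i}{2}\Big)\qquad\text{if }\lambda_n\le 2/n,\label{eq:c2}\\
 \LE(\inter K)&\ge\vol(K)\prod_{i=1}^n\Big(1-\frac{\lambda_i}{2}\Big)\qquad\text{if }K=-K,\ \lambda_n\le2.\label{eq:c3}
\end{align}
Freyer and Lucas \cite{FL} obtained \eqref{eq:c1} and \eqref{eq:c2} with $n\lambda_i$ in place of $i\lambda_i$. Recently Wang and Xue \cite{WX} proved \eqref{eq:c1}. They also proved \eqref{eq:c2} for $n=2$ and a linearised form of it for all $n$, and they disproved \eqref{eq:c3} for $n=3$. For $n\ge2$, the only one of the three statements whose linear term is \eqref{eq:hsw} is \eqref{eq:c3}.

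Our main result is a sharp inequality with this linear term. For $\lambda>0$ put
\begin{equation}\label{eq:psi}
 \psi_1(\lambda)=1+\frac\lambda2,\qquad
 \psi_{k+1}(\lambda)=1+\frac\lambda2+\frac{k^2\lambda^2}{4\,\psi_k(\lambda)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a centrally symmetric convex body. Then
\[
 \LE(K)\le\vol(K)\prod_{k=1}^n\psi_k(\lambda_k).
\]
Equality holds for $K=rC_n^*$ and every $r\in\N$.
\end{theorem}

Since $\psi_k(\lambda)=1+\lambda/2+O(\lambda^2)$, taking $K=rP$ and $r\to\infty$ gives \eqref{eq:hsw}. Moreover $\psi_k(\lambda)<1+k\lambda/2$ for $k\ge2$ (Lemma \ref{lem:psi}). So for $n\ge2$ the theorem strictly improves \eqref{eq:c1} for every centrally symmetric body.

\begin{corollary}\label{cor:main}
Let $K\subset\R^n$ be a centrally symmetric convex body.
\begin{enumerate}
\item If $r\in\N$ and $\lambda_n\le1/r$, then $\LE(K)/\vol(K)\le\LE(rC_n^*)/\vol(rC_n^*)$. In particular, if $K=-K$ and $\dim(K\cap\Z^n)=n$, then
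\[
 \LE(K)\le(2n+1)\frac{n!}{2^n}\,\vol(K).
\]
\item $\LE(K)\le\prod_{k=1}^n\big(2/\lambda_k+1+(k-1)^2\lambda_k/2\big)$.
\end{enumerate}
\end{corollary}

Henze \cite{H} proved the inequality displayed in i) with $\sum_k\binom nk2^k/k!=e^{(2+o(1))\sqrt{2n}}$ in place of the optimal factor $2n+1$. Part ii) should be compared with the conjectured bound $\prod_k\lfloor2/\lambda_k+1\rfloor$ of \cite{BHW}, which we do not prove.

The same method shows that \eqref{eq:c3} is correct up to a quadratic term, uniformly in $K$. For related asymptotic formulae for large bodies see Betke and B\"or\"oczky \cite{BB}.

\begin{theorem}\label{thm:lower}
Let $K\subset\R^n$ be a centrally symmetric convex body. Then
\[
 \LE(\inter K)\ge\vol(K)\Big(1-\frac12\sum_{i=1}^n\lambda_i-n^3\lambda_n^2\Big).
\]
The factor $1/2$ is optimal, and $n^3$ cannot be replaced by a number smaller than $n(n-1)(n-2)/24$.
\end{theorem}

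Finally we drop the symmetry and prove \eqref{eq:c2} in a stronger form. For positive $\epsilon_1,\dots,\epsilon_n$ with sum less than $1$ let
\[
 J_n(\epsilon_1,\dots,\epsilon_n)=\int_{[0,1]^n}\Big(1-\sum_{i=1}^n\epsilon_i\theta_i\Big)^{-n-1}d\theta .
\]

\begin{theorem}\label{thm:general}
Let $K\subset\R^n$ be a convex body.
\begin{enumerate}
\item If $\sum_i\lambda_i<2$, then $\vol(K)\le\LE(\inter K)\,J_n(\lambda_1/2,\dots,\lambda_n/2)$.
\item Inequality \eqref{eq:c2} holds in every dimension.
\end{enumerate}
Both bounds are attained by $\conv\{0,re_1,\dots,re_n\}$ for all integers $r>n$.
\end{theorem}

Together with \cite{WX} this decides all of \eqref{eq:c1}--\eqref{eq:c3}. The linear term of i) is the inequality of \cite{HHH} mentioned above.

Section 2 collects facts on cross-polytopes and mixed volumes. Theorems \ref{thm:main} and \ref{thm:lower} are proved in Section 3, and Theorem \ref{thm:general} in Section 4. The last section contains a by-product, a negative answer to a question from \cite{HSW}, and an open problem.

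\section{Basic facts and examples}

The cross-polytope has volume $2^k/k!$ and Ehrhart polynomial $\LE(s,C_k^*)=\sum_i2^i\binom ki\binom si$. Put $\Phi_0=1$ and
\[
 \Phi_k(\lambda)=\frac{k!\,\lambda^k}{2^k}\,\LE(1/\lambda,C_k^*)=\sum_{j=0}^k\varphi_{k,j}\lambda^j .
\]
Thus $\Phi_k(1/r)=\LE(rC_k^*)/\vol(rC_k^*)$ for $r\in\N$.

\begin{lemma}\label{lem:psi}
For $\lambda>0$ we have $\psi_k=\Phi_k/\Phi_{k-1}$ and $k\lambda/2<\psi_k(\lambda)\le1+k\lambda/2$. The upper bound is strict for $k\ge2$.
\end{lemma}

\begin{proof}
The series $F(z)=\sum_k\LE(s,C_k^*)z^k=(1+z)^s(1-z)^{-s-1}$ satisfies $(1-z^2)F'=(2s+1+z)F$. Comparing coefficients gives $\Phi_1=1+\lambda/2$ and
\[
 \Phi_{k+1}=(1+\lambda/2)\Phi_k+(k\lambda/2)^2\Phi_{k-1},
\]
which is \eqref{eq:psi}. The bounds follow by induction: if $x=k\lambda/2$ and $x<\psi_k\le1+x$, then $x-1<x^2/\psi_k<x$.
\end{proof}

Next let $K=rC_n^*+(\frac12,\dots,\frac12)$ with $r-n/2\in\N$. All its successive minima equal $\lambda=1/r$. Counting in each orthant around the centre gives $\LE(\inter K)=2^n\binom{r+n/2-1}{n}$, and so
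\begin{equation}\label{eq:hole}
 \frac{\LE(\inter K)}{\vol(K)}=\prod_{i=1}^n\Big(1+\Big(\frac n2-i\Big)\lambda\Big)
 =1-\frac n2\lambda-\frac{n(n-1)(n-2)}{24}\lambda^2+O(\lambda^3).
\end{equation}
This proves the optimality statements of Theorem \ref{thm:lower}.

We use standard properties of mixed volumes from \cite[Chapters 5 and 7]{S}. Let $D=\partial/\partial t$. For a power series $F(x)=\sum_jc_jx^j$ and compact convex sets $A,B\subset\R^k$ define
\[
 F[A;B]=F(D)\,\vol_k(A+tB)\big|_{t=0}=\sum_{j=0}^kc_j\frac{k!}{(k-j)!}\,V(A,k-j;B,j),
\]
and $F[\emptyset;B]=0$. Operators of this kind are familiar from the Euler--Maclaurin formula of Khovanskii and Pukhlikov \cite{KP}. We need the series
\begin{gather*}
 T_k(x)=\frac{x}{1-e^{-x}}\Big(\frac x2\coth\frac x2\Big)^k,\qquad
 U_k(x)=\cosh^k\frac x2\,\Big(\frac{x/2}{\sinh(x/2)}\Big)^{k+2},\\
 L_k(x)=\Big(1+\frac x2\Big)\Big(1+\frac38x^2\Big)^{k-1}.
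\end{gather*}
The first two are related by
\begin{equation}\label{eq:TU}
 T_k=\frac{e^x-1}{x}\,U_k,\qquad T_{k+1}=\frac{e^x+1}{2}\,U_k=U_k+\frac x2\,T_k .
\end{equation}

\begin{lemma}\label{lem:series}
The coefficients of $U_k$ and $T_k$ are nonnegative up to degree $k+1$, and
\[
 T_k[A;\lambda B]=\sum_{j=0}^k\varphi_{k,j}\,\lambda^j\,V(A,k-j;B,j).
\]
In particular $\varphi_{k,j}\ge0$, and $T_k[A;B]$ is increasing in $B$.
\end{lemma}

\begin{proof}
The substitution $w=\tanh(x/2)$ gives
\[
 \Res_{x=0}\,x^{-j-1}U_k(x)\,dx=2^{-j}\Res_{w=0}\,(\operatorname{artanh}w)^{k+1-j}\,w^{-k-2}\,dw .
\]
This is nonnegative for $j\le k+1$, since $\operatorname{artanh}$ has nonnegative coefficients. The claim for $T_k$ follows from \eqref{eq:TU}. The substitution $w=e^x-1$ gives
\[
 \Res_{x=0}\frac{e^{sx}T_k(x)}{x^{k+1}}\,dx=2^{-k}\Res_{w=0}\frac{(1+w)^s(2+w)^k}{w^{k+1}}\,dw=2^{-k}\LE(s,C_k^*).
\]
Comparing powers of $s$, the $j$-th coefficient of $T_k$ is $\varphi_{k,j}(k-j)!/k!$ for $j\le k$.
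\end{proof}

Symmetry enters through the following lemma.

\begin{lemma}\label{lem:change}
Let $B=-B$ be a convex body in $\R^k$, and let $A\ne\emptyset$ be compact and convex with $A-A\subset2B$. Then for $0<\lambda\le\lambda'$
\begin{align*}
 T_k[A;\lambda B]&\le\frac{\Phi_k(\lambda)}{\Phi_k(\lambda')}\,T_k[A;\lambda'B],\\
 (2-L_k)[A;\lambda B]&\ge\Big(1+\frac k2(\lambda'-\lambda)\Big)(2-L_k)[A;\lambda'B].
\end{align*}
\end{lemma}

\begin{proof}
Let $a_j=V(A,k-j;B,j)$. Replacing $A$ by $(1-\delta)A+\delta B$ and letting $\delta\to0$, we may assume that all $a_j>0$. Since $B=-B$,
\[
 a_{k-1}=V(\tfrac12(A-A),1;B,k-1)\le a_k .
\]
The Alexandrov--Fenchel inequalities $a_j^2\ge a_{j-1}a_{j+1}$ now give $a_0\le a_1\le\dots\le a_k$. Hence
\begin{multline*}
 \Phi_k(\lambda)T_k[A;\lambda'B]-\Phi_k(\lambda')T_k[A;\lambda B]\\
 =\sum_{i<j}\varphi_{k,i}\varphi_{k,j}(\lambda^i\lambda'^j-\lambda^j\lambda'^i)(a_j-a_i)\ge0 .
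\end{multline*}
Finally, $w(\lambda)=(2-L_k)[A;\lambda B]$ equals $a_0-\frac k2a_1\lambda$ minus higher powers of $\lambda$ with nonnegative coefficients. So $w(\lambda)-w(\lambda')\ge\frac k2(\lambda'-\lambda)a_1$, and $a_1\ge a_0\ge w(\lambda')$.
\end{proof}

\section{Successive minima and lattice points of symmetric bodies}

Let $m\ge1$ and $n=m+1$. For $K\subset\R^n$ write $K_y=\{x\in\R^m:(x,y)\in K\}$. Let $H\subset\R^m=\R^m\times\{0\}$ be a convex body with $0$ in its interior, and let $\widehat H=\conv(H\cup\{\pm e_n\})$. The proofs rest on the following comparison of a set with its lattice sections.

\begin{proposition}\label{prop:slice}
For every compact convex set $K\subset\R^n$,
\begin{enumerate}
\item $\sum_{y\in\Z}T_m[K_y;H]\le T_n[K;\widehat H]$,
\item $\sum_{y\in\Z}(2-L_m)[K_y;H]\ge(2-L_n)[K;\widehat H]$.
\end{enumerate}
\end{proposition}

If $K$ is approximated from outside, then its nonempty sections are approximated as well, and its empty sections eventually stay empty. By continuity of mixed volumes we may therefore assume that $H$ is a polytope and that $K$ is an $n$-polytope whose vertices have non-integral heights $y_0<\dots<y_N$. Put
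\[
 v(y,t)=\vol_m(K_y+tH)\quad(t\ge0),
\]
with $v=0$ for $y\notin[y_0,y_N]$. This is a polynomial in $t$. For polynomials in $t$ whose coefficients are numbers, functions of $y$ or measures in $y$, the symbols $\preceq$ and $|\cdot|$ are meant coefficientwise. Derivatives in $y$ are distributional, and a function of $y$ is identified with the measure having it as density.

\begin{lemma}\label{lem:profile}
There are polynomials $q$ and $\nu\succeq0$ in $t$ of degree at most $m$, with coefficients supported in $[y_0,y_N]$, such that with $\mu=Dv+\nu$
\begin{equation}\label{eq:profile}
 |\partial_yv-q|\preceq\nu,\qquad \partial_yq\preceq D\mu,\qquad \int_\R\mu\preceq D\,\vol_n(K+t\widehat H).
\end{equation}
The coefficients of $q$ are piecewise polynomial functions. Those of $\nu$ are absolutely continuous apart from atoms at $y_0$ and $y_N$.
\end{lemma}

\begin{proof}
On each interval $I=(y_{l-1},y_l)$ the section $K_y$ is a Minkowski convex combination of $K_{y_{l-1}}$ and $K_{y_l}$, with weights affine in $y$. So the derivative $E(u)=\partial_yh(K_y,u)$ of the support function does not depend on $y\in I$. As $h(K_y,u)$ is concave in $y$, the function $E$ does not increase from one interval to the next. Let $h=h(H,\cdot)>0$ and
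\[
 \widehat E=\max\{-h,\min\{E,h\}\}.
\]
Let $\sigma$ be the surface area measure of $K_y+tH$. It is a polynomial in $t$ whose coefficients are nonnegative measures, weakly continuous in $y\in[y_0,y_N]$. On $I$ we have $Dv=\int h\,d\sigma$ and $\partial_yv=\int E\,d\sigma$. Define
\[
 q=\int\widehat E\,d\sigma,\qquad
 \nu=\Big(\int(|E|-h)_+\,d\sigma\Big)dy+v(y_0,t)\delta_{y_0}+v(y_N,t)\delta_{y_N}.
\]
The first inequality in \eqref{eq:profile} holds because $|E-\widehat E|=(|E|-h)_+$.

For the second, consider the jumps of $q$. At $y_1,\dots,y_{N-1}$ they are $\preceq0$, since $\widehat E$ does not increase. At $y_0$ and $y_N$ they are bounded by the atoms of $D\mu$, since $|q|\preceq Dv$.

It remains to work on an interval $I$. The polytopes $K_y+tH$ with $y\in I$, $t>0$ have a common normal fan. Let $u_i$ be their unit facet normals and $f_i$ their facet volumes. For adjacent facets let $f_{ij}$ be the $(m-2)$-volume of their intersection and $\vartheta_{ij}$ the angle between $u_i$ and $u_j$. Faces of a sum are sums of faces, so $f_i\succeq0$ and $f_{ij}\succeq0$. Write
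\[
 h_i=h(u_i),\qquad E(u_i)=\phi_ih_i,\qquad \widehat E(u_i)=\hat\phi_ih_i .
\]
If $s_i$ are the support numbers of the polytope, then its $i$-th facet has the support numbers $(s_j-s_i\cos\vartheta_{ij})/\sin\vartheta_{ij}$ (see \cite[Section 5.1]{S}). Summing over the facets adjacent to the $i$-th one, we get
\[
 Df_i=\sum_jf_{ij}\frac{h_j-h_i\cos\vartheta_{ij}}{\sin\vartheta_{ij}},\qquad
 \partial_yf_i=\phi_i\,Df_i+\sum_j\frac{f_{ij}h_j}{\sin\vartheta_{ij}}(\phi_j-\phi_i).
\]
For $m=1$ the sums are empty. Since $q=\sum_i\hat\phi_ih_if_i$, it follows that
\[
 \partial_yq=\sum_i\hat\phi_i\phi_ih_i\,Df_i-\sum_{i<j}\frac{h_ih_jf_{ij}}{\sin\vartheta_{ij}}(\hat\phi_i-\hat\phi_j)(\phi_i-\phi_j).
\]
Now $\hat\phi_i$ is a nondecreasing function of $\phi_i$, and $|\hat\phi_i|\le1$. Therefore
\[
 \partial_yq\preceq\sum_i\max\{1,|\phi_i|\}\,h_i\,Df_i=D\mu .
\]

For the third inequality consider the $n$-polytope $K+tH$, whose sections are $K_y+tH$. Over $I$ its boundary consists of pieces with outer normals $(u_i,-E(u_i))$ and areas $(1+E(u_i)^2)^{1/2}\int_If_i\,dy$. At such a normal the support function of $\widehat H$ equals $\max\{h_i,|E(u_i)|\}$, and at $\pm e_n$ it equals $1$. Hence
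\begin{align*}
 \int\mu&=n\,V(K+tH,n-1;\widehat H,1)\\
 &\preceq n\,V(K+t\widehat H,n-1;\widehat H,1)=D\,\vol_n(K+t\widehat H),
\end{align*}
by multilinearity and monotonicity of mixed volumes.
\end{proof}

The formula for $\partial_yq$ uses the sign pattern of mixed volumes of polytopes that underlies Alexandrov's proof of the Alexandrov--Fenchel inequality (cf.\ \cite{SvH}). The truncation is the one used in Kato's inequality.

\begin{proof}[Proof of Proposition \ref{prop:slice}]
i) By Lemma \ref{lem:series} the operator $U_m(D)$ preserves $\preceq$ on polynomials of degree at most $m$. Let $\tilde v,\tilde q,\tilde\nu$ be the images of $v,q,\nu$ under it. For every $t\ge0$ we then have inequalities of measures in $y$,
\begin{equation}\label{eq:wave}
 |\partial_y\tilde v-\tilde q|\le\tilde\nu,\qquad \partial_y\tilde q\le D(D\tilde v+\tilde\nu).
\end{equation}
Let $d(y)$ be the distance from $y$ to $\Z$, and consider on $\R\times[0,1]$ the Lipschitz function
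\[
 \rho(y,t)=\min\{d(y),\,t,\,1-t\}\ge0 .
\]
It vanishes for $t=0$ and $t=1$. For each $y\notin\Z$, its partial derivatives satisfy $|\rho_y|+|\rho_t|=1$ for all but at most two values of $t$. Multiply the second inequality in \eqref{eq:wave} by $\rho$ and integrate by parts, on the left in $y$ and on the right in $t$. This gives $-\iint\rho_y\tilde q\le-\iint\rho_t(D\tilde v+\tilde\nu)$. With the first inequality in \eqref{eq:wave} we obtain
\begin{equation}\label{eq:tested}
 \iint\rho_t\,D\tilde v-\iint\rho_y\,\partial_y\tilde v\le\iint\tilde\nu .
\end{equation}
For fixed $y$, with $d=d(y)$, and for almost every fixed $t$, with $s=\min\{t,1-t\}$,
\begin{align*}
 \int_0^1\rho_t\,D\tilde v\,dt&=\tilde v(y,d)+\tilde v(y,1-d)-\tilde v(y,0)-\tilde v(y,1),\\
 -\int_\R\rho_y\,\partial_y\tilde v&=\sum_{k\in\Z}\big(2\tilde v(k,t)-\tilde v(k+s,t)-\tilde v(k-s,t)\big).
\end{align*}
After integration over the other variable, the terms containing $d$ cancel those containing $s$: both run over the diagonals of the unit squares. So \eqref{eq:tested} reads
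\[
 \sum_{k\in\Z}\int_0^1\tilde v(k,t)\,dt\le\int_\R\frac{\tilde v(y,0)+\tilde v(y,1)}2\,dy+\frac12\iint\tilde\nu .
\]
By Taylor's formula and \eqref{eq:TU} this is
\[
 \sum_{k\in\Z}T_m[K_k;H]\le\Big(T_n(D)\int v+\frac12T_m(D)\int\nu\Big)\Big|_{t=0}.
\]
Write $T_n=1+xR$. By \eqref{eq:TU} we have $R=\frac12T_m+(U_m-1)/x$. By Lemma \ref{lem:series} both summands have nonnegative coefficients up to degree $m$. Hence the right side is at most $\vol(K)+R(D)\int\mu\,|_{t=0}$, and by \eqref{eq:profile} this is at most $T_n[K;\widehat H]$.

ii) Let $\kappa(y)=\frac12(d(y)-\frac12)^2$. Then $0\le\kappa\le\frac18$, and $\kappa'(y)=y-\lfloor y\rfloor-\frac12$ for $y\notin\Z$. Euler's summation formula gives
\[
 \sum_{k\in\Z}v(k,t)-\int v=\int\kappa'\,\partial_yv=\int\kappa'(\partial_yv-q)+\int\kappa'q .
\]
The last integral equals both $-\int\kappa\,\partial_yq$ and $\int(\frac18-\kappa)\,\partial_yq$. So \eqref{eq:profile} yields
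\[
 \Big|\sum_{k\in\Z}v(k,t)-\int v\Big|\preceq\frac12\int\nu+\frac18D\int\mu .
\]
The coefficients of $2-L_m$ have those of $L_m$ as their absolute values. Therefore
\[
 \sum_{k\in\Z}(2-L_m)[K_k;H]\ge\vol(K)-\Big(R_1(D)\int Dv+R_2(D)\int\nu\Big)\Big|_{t=0},
\]
where $R_1=(L_m-1)/x+\frac x8L_m$ and $R_2=(\frac12+\frac x8)L_m$. Now write $L_n=1+xR$. Then
\[
 R-R_1=\frac x4L_m,\qquad x(R-R_2)=\Big(1+\frac{x^3}8\Big)\Big(1+\frac38x^2\Big)^{m-1}-1,
\]
and both have nonnegative coefficients. So the subtracted term is at most $R(D)\int\mu\,|_{t=0}$, which by \eqref{eq:profile} is at most $(L_n-1)[K;\widehat H]$.
\end{proof}

We now pass from each successive minimum to the next, as in Minkowski's proof of his second theorem.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:lower}]
Let $K$ be a translate of $B=-B$. We use only that $\lambda_1\le\dots\le\lambda_n$ and that there are linearly independent $z_k\in\lambda_kB\cap\Z^n$. The linear map $z_k\mapsto e_k$ divides volumes by $M=|\det(z_1,\dots,z_n)|$ and sends $\Z^n$ to a disjoint union of $M$ translates of $\Z^n$ (cf.\ \cite{H}). Since we treat all translates of $B$, we may assume $z_k=e_k$.

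Let $B_k=B\cap\R^k$, where $\R^k$ is spanned by $e_1,\dots,e_k$, and put
\[
 \alpha_k=\prod_{j<k}\frac{\Phi_j(\lambda_j)}{\Phi_j(\lambda_{j+1})},\qquad
 \beta_k=\prod_{j<k}\Big(1+\frac j2(\lambda_{j+1}-\lambda_j)\Big).
\]
We claim that every compact convex $A\subset\R^k$ with $A-A\subset2B_k$ satisfies
\begin{equation}\label{eq:claim}
 \beta_k\,(2-L_k)[A;\lambda_kB_k]\le\LE(A)\le\alpha_k\,T_k[A;\lambda_kB_k].
\end{equation}
For $k=1$ this holds because an interval of length $\ell$ contains between $\ell-1$ and $\ell+1$ integers, and $\lambda_1B_1\supset[-1,1]$.

Let $A\subset\R^{k+1}$ with $A-A\subset2B_{k+1}$. Its sections satisfy $A_y-A_y\subset2B_k$. With $H=\lambda_{k+1}B_k$, the induction hypothesis and Lemma \ref{lem:change} give
\[
 \beta_{k+1}(2-L_k)[A_y;H]\le\LE(A_y)\le\alpha_{k+1}T_k[A_y;H].
\]
Sum over $y\in\Z$ and apply Proposition \ref{prop:slice}. Since $\widehat H\subset\lambda_{k+1}B_{k+1}$, monotonicity of mixed volumes gives \eqref{eq:claim} for $k+1$.

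Now take $k=n$ and $A=K$. All mixed volumes then equal $\vol(K)$, so by Lemmas \ref{lem:series} and \ref{lem:psi}
\[
 \LE(K)\le\alpha_n\Phi_n(\lambda_n)\vol(K)=\vol(K)\prod_{k=1}^n\psi_k(\lambda_k).
\]
For $K=rC_n^*$ the product is $\Phi_n(1/r)$, and equality holds. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:lower} we may assume $n\ge2$ and $s=n^3\lambda_n^2<1$. Since $n!/(n-j)!\le n^j$, \eqref{eq:claim} gives
\[
 \LE(K)\ge\beta_n\big(2-L_n(n\lambda_n)\big)\vol(K).
\]
Put $x=n\lambda_n/2$, so that $x^2=s/(4n)$ and $x<0.354$. Then $L_n(n\lambda_n)=(1+x)(1+\eta)$, where
\[
 0\le\eta\le\exp\Big(\frac38\cdot\frac{n-1}{n}s\Big)-1\le0.46\,\frac{n-1}{n}s .
\]
In particular $2-L_n(n\lambda_n)>0$. Moreover $\beta_n\ge1+z$ with $z=x-\frac12\sum_i\lambda_i\in[0,x]$. Hence
\begin{align*}
 \frac{\LE(K)}{\vol(K)}&\ge(1+z)\big(1-x-(1+x)\eta\big)\\
 &\ge1-x+z-x^2-(1+x)^2\eta\ \ge\ 1-\frac12\sum_i\lambda_i-s .
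\end{align*}
To pass to $\inter K$, shrink $K$ about its centre by a factor tending to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For i), run the preceding proof with every $\lambda_k$ replaced by $1/r$, and note that $\LE(C_n^*)=2n+1$. For ii), combine Theorem \ref{thm:main} with Minkowski's second theorem and the bound $\psi_k(\lambda)\le1+\lambda/2+(k-1)^2\lambda^2/4$.
\end{proof}

\section{Bounds for arbitrary convex bodies}

A convex body $A\subset\R^n_{\ge0}$ is anti-blocking if $x\in A$ and $0\le x'\le x$ imply $x'\in A$. We use the following reduction of Freyer and Lucas \cite[Theorem 3.1 and Lemma 3.3]{FL}. For every convex body $K$ there is an anti-blocking body $A$ with
\[
 \vol(A)=\vol(K),\qquad\LE(\inter A)\le\LE(\inter K),\qquad\frac{2}{\lambda_i(K)}e_i\in A\quad(1\le i\le n).
\]

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $A$ be as above, $\epsilon_i=\lambda_i(K)/2$, and $f(\theta)=1-\sum_j\epsilon_j\theta_j$.

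i) The gauge $g(x)=\min\{r\ge0:x\in rA\}$ on $\R^n_{\ge0}$ is homogeneous, subadditive and increasing in each coordinate, and $g(e_i)\le\epsilon_i$. The set of interior lattice points of $A$ is
\[
 Z=\{z\in\Z^n_{>0}:g(z)<1\}.
\]
It contains $\mathbf 1=(1,\dots,1)$, because $\sum_i\epsilon_i<1$. Let $Z_i=\{z\in Z:z+e_i\notin Z\}$. Counting $Z$ along lines parallel to $e_i$ gives $\sum_{z\in Z_i}z_i=\#Z$. For $z\in Z_i$ consider the $(n-1)$-cube
\[
 F(z,i)=\{z+e_i-\theta:\theta\in[0,1]^n,\ \theta_i=1\}.
\]
Since $g(z+e_i)\ge1$, subadditivity gives $g(z+e_i-\theta)\ge f(\theta)>0$.

Along almost every ray from $0$ in the positive orthant, the rounded point $(\lceil x_1\rceil,\dots,\lceil x_n\rceil)$ starts at $\mathbf 1$, moves by one unit vector at a time, and eventually leaves $Z$. At that moment the ray meets some $F(z,i)$. So the cones over these cubes cover $A$ up to a null set. The cube $F(z,i)$ lies in the hyperplane $x_i=z_i$, so the part of $A$ in its cone has volume $\frac{z_i}{n}\int_{F(z,i)}g^{-n}$. Therefore
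\[
 \vol(A)\le\frac{\#Z}{n}\sum_{i=1}^n\int_{[0,1]^n\cap\{\theta_i=1\}}f^{-n}=\#Z\cdot J_n(\epsilon_1,\dots,\epsilon_n).
\]
The last step is the divergence theorem on $[0,1]^n$, as $\operatorname{div}(f^{-n}\theta)=nf^{-n-1}$.

ii) The case $\lambda_n=2/n$ is trivial. By i) it suffices to show that
\begin{equation}\label{eq:J}
 J_n(\epsilon_1,\dots,\epsilon_n)\prod_{k=1}^n(1-k\epsilon_k)\le1\qquad\text{for }0<\epsilon_1\le\dots\le\epsilon_n<1/n .
\end{equation}
Let $s_k=\epsilon_1+\dots+\epsilon_k$. We have $\operatorname{div}(f^{-n}(\theta-\mathbf 1))=n(1-s_n)f^{-n-1}$, so with $J_0=1$
\[
 n(1-s_n)\,J_n(\epsilon_1,\dots,\epsilon_n)=\sum_{i=1}^nJ_{n-1}(\epsilon_1,\dots,\epsilon_{i-1},\epsilon_{i+1},\dots,\epsilon_n).
\]
By induction on $n$, the left side of \eqref{eq:J} is thus at most $\Sigma_n/(n(1-s_n))$, where
\[
 \Sigma_k=\sum_{i=1}^k(1-i\epsilon_i)\prod_{i<j\le k}\frac{1-j\epsilon_j}{1-(j-1)\epsilon_j}.
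\]
We show $\Sigma_k\le k(1-s_k)$ by induction on $k$, starting from $\Sigma_0=0$. Put $\delta=(k-1)\epsilon_k-s_{k-1}\ge0$. Then $\Sigma_{k-1}\le(k-1)(1-(k-1)\epsilon_k+\delta)$, and so
\begin{align*}
 \Sigma_k&=(1-k\epsilon_k)\Big(1+\frac{\Sigma_{k-1}}{1-(k-1)\epsilon_k}\Big)\\
 &\le k(1-k\epsilon_k)+(k-1)\delta\le k(1-k\epsilon_k+\delta)=k(1-s_k).
\end{align*}
This proves \eqref{eq:J}.

The simplex in the theorem has $\lambda_i=2/r$, volume $r^n/n!$ and $\binom{r-1}{n}$ interior lattice points. So it attains equality in ii), and hence also in i).
\end{proof}

\section{Remarks}

Proposition \ref{prop:slice} needs no symmetry. Applying i) inductively with $H=C_{n-1}^*$ gives, for every compact convex $K\subset\R^n$,
\[
 \LE(K)\le\frac{1}{\vol(C_n^*)}\sum_{i=0}^n\LE_i(C_n^*)\,V(K,i;C_n^*,n-i),
\]
with equality for $K=rC_n^*$, $r\in\N$. Since $C_n^*$ lies in the unit ball, it follows that
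\[
 \LE(K)\le V_n(K)+V_{n-1}(K)+\sum_{i\le n-2}c_{n,i}V_i(K),
\]
where the $V_i$ are the intrinsic volumes and the constants depend only on $n$ and $i$. Wills' conjecture that one can take all $c_{n,i}=1$ is false in high dimensions (see \cite{BH}).

In \cite[Problem 5.1]{HSW} it was asked whether \eqref{eq:hsw} has the quadratic analogue $\sum_i\gamma_i(P)^2\le\sum_i(\lambda_i(P)/2)^2$. This fails for $n=3$. For $l\in\N$ let
\[
 P_l=\conv\{\pm le_1\pm e_3,\ \pm le_2\}=\{x:|x_1|+|x_2|\le l,\ |x_2|+l|x_3|\le l\}.
\]
Its successive minima are $1/l,1/l,1$, its volume is $8l^2/3$, and $\LE(P_l)=2l^2+6l+3$. Every facet is at lattice distance $l$ from $0$, so $\LE_2(P_l)=3\,\vol(P_l)/(2l)=4l$. Hence $\LE_1(P_l)=-\frac23l^2+2l+2$. As $l\to\infty$,
\[
 \sum_i\gamma_i(P_l)^2=\frac{\LE_2(P_l)^2-2\,\LE_1(P_l)\LE_3(P_l)}{\LE_3(P_l)^2}\to\frac12,
 \qquad\sum_i\Big(\frac{\lambda_i(P_l)}2\Big)^2\to\frac14 .
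\]

Theorems \ref{thm:main} and \ref{thm:general} are attained exactly. Theorem \ref{thm:lower} is sharp only in its linear term and in the order of its quadratic term. Example \eqref{eq:hole} suggests an exact counterpart of Corollary \ref{cor:main} i), which we have not been able to prove.

\begin{problem}
Let $K\subset\R^n$ be a centrally symmetric convex body with $\lambda_n\le2/n$. Is
\[
 \LE(\inter K)\ge\vol(K)\prod_{i=1}^n\Big(1+\Big(\frac n2-i\Big)\lambda_n\Big)\ ?
\]
\end{problem}

\begin{thebibliography}{99}

\bibitem{BB} U.~Betke and K.~B\"or\"oczky, Jr., \emph{Asymptotic formulae for the lattice point enumerator}, Canad. J. Math. \textbf{51} (1999), 225--249.

\bibitem{BH} U.~Betke and M.~Henk, \emph{Intrinsic volumes and lattice points of crosspolytopes}, Monatsh. Math. \textbf{115} (1993), 27--33.

\bibitem{BHW} U.~Betke, M.~Henk, and J.~M. Wills, \emph{Successive-minima-type inequalities}, Discrete Comput. Geom. \textbf{9} (1993), 165--175.

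\bibitem{FL} A.~Freyer and E.~Lucas, \emph{Interpolating between volume and lattice point enumerator with successive minima}, Monatsh. Math. \textbf{198} (2022), 717--740.

\bibitem{GL} P.~M. Gruber and C.~G. Lekkerkerker, \emph{Geometry of numbers}, 2nd ed., North-Holland, Amsterdam, 1987.

\bibitem{HHH} M.~Henk, M.~Henze, and M.~A. Hern\'andez Cifre, \emph{On extensions of Minkowski's theorem on successive minima}, arXiv:1405.4993.

\bibitem{HSW} M.~Henk, A.~Sch\"urmann, and J.~M. Wills, \emph{Ehrhart polynomial and successive minima}, arXiv:math/0507528.

\bibitem{H} M.~Henze, \emph{A Blichfeldt-type inequality for centrally symmetric convex bodies}, arXiv:1203.4075.

\bibitem{KP} A.~G. Khovanskii and A.~V. Pukhlikov, \emph{A Riemann--Roch theorem for integrals and sums of quasipolynomials over virtual polytopes}, St. Petersburg Math. J. \textbf{4} (1993), 789--812.

\bibitem{S} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, 2nd ed., Cambridge University Press, 2014.

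\bibitem{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019), 5385--5402.

\bibitem{WX} J.~Wang and F.~Xue, \emph{Bounds for lattice points in terms of volume and successive minima}, arXiv:2610.41125.

\end{thebibliography}

\end{document}
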